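\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vect}{Vec}

\newtheorem{theorem}{Theorem}[section]
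\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sigma involutions and reconstruction]
{Sigma involutions and the reconstruction of modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{vertex operator algebra, modular tensor category, parafermion, Monster}
\subjclass[2020]{Primary 17B69; Secondary 18M20, 11R29}

\begin{abstract}
A gauging of a pointed modular category by a finite group $G$ is expected to be
the module category of a strongly rational vertex operator algebra.
We prove this whenever each element of $G$ induces a permutation of order at most
$38$ on the simple objects.
In particular, every modular category of integer Frobenius--Perron dimension
less than $1800$ is realized.
Lattices do not suffice for permutations of order $29$.
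The missing vertex operator algebras are obtained from the $\sigma$-involutions
associated with $K(\mathfrak{sl}_2,59)$ in the Moonshine vertex operator algebra.
They realize infinitely many weakly group-theoretical categories
which no extension of a lattice orbifold realizes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modules for a strongly rational vertex operator algebra form a modular category.
The reconstruction conjecture asserts that every unitary modular category
arises in this way, see \cite{CGY,GR}.
A modular category can be gauged by a finite group of its symmetries,
whereas an orbifold requires automorphisms of a vertex operator algebra.
So the conjecture forces symmetries of fusion algebras to come from actual automorphisms.
We study this problem for pointed categories, in which all simple objects are invertible.
Up to an Ising factor, their gaugings exhaust the weakly group-theoretical
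modular categories \cite{Na2}.

Evans and Gannon realized the twisted doubles of finite groups \cite{EG1}.
They also realized the doubles of Tambara--Yamagami categories \cite{EG2},
extending work of Bischoff \cite{Bi}.
Gannon and Riesen \cite{GR} settled the case in which the group fixes every simple object,
and constructed families in which a nilpotent group acts without fixed points.
Galindo, Lentner, and M\"oller \cite{GLM} computed the categories of lattice orbifolds
by lifts of the $-1$-isometry.
All these realizations can be obtained from lattice vertex operator algebras
by an orbifold followed by an extension.

Lam and Yamada \cite{LY} found a different source of automorphisms.
If $U$ contains a parafermion vertex operator algebra $W \cong K(\mathfrak{sl}_2,k)$
and is of $\sigma$-type over it, then the fusion rules for an orbifold of $W$
give an involution $\sigma_W$ of $U$.
In their lattice examples, $\sigma_W$ acts on the discriminant group as a reflection,
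and such reflections generate a large subgroup of the orthogonal group.
They also exhibit $\sigma$-involutions of an orbifold which do not extend to
the original vertex operator algebra.
We apply involutions of this last kind to the reconstruction problem.

Let $\CD$ be a gauging of a pointed modular category by a finite group $G$,
and let $\Gamma$ be the group of permutations of the simple objects induced by $G$.
We show that $\CD$ is the module category of a strongly rational vertex operator algebra
if every element of $\Gamma$ has order at most $38$, or if $\Gamma$ is a $p$-group
(Theorem \ref{thm:main}).
Larger orders are allowed under a condition on class numbers.
There is no restriction on the pointed category, on the kernel of $G \to \Gamma$,
or on the cohomological data of the gauging.
It follows that every modular category of prime power dimension, or of integer dimension
less than $1800$, is realized with its positive spherical structure
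(Corollary \ref{cor:small}).
For nonsolvable $G$, we use the recent theorem of Riesen \cite{Ri}
on the strong rationality of orbifolds.

The order $29$ is exceptional, because $\Q(\zeta_{29})$ has class number $8$.
Let $g$ be an element of order $59$ of the Monster.
The fixed point subalgebra $U$ of the Moonshine vertex operator algebra $V^\natural$ by $g$
has a pointed module category.
Its automorphism group is a dihedral group of order $58$ generated by $\sigma$-involutions
(Theorem \ref{thm:59}).
The module category of $U^{\Aut(U)}$ is not that of any extension of a lattice orbifold,
whatever the central charge (Theorem \ref{thm:nonlattice}).
Moreover, the primes above $59$ generate the class group in question,
so this one vertex operator algebra removes the whole obstruction for the order $29$.
We obtain infinitely many weakly group-theoretical categories which are realized,
but not by extensions of lattice orbifolds (Corollary \ref{cor:family}).
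We know of no earlier realization of a gauging of a pointed category with this property.

We do not prove the conjecture for all gaugings.
The first order which our argument does not cover is $39$, see Remark \ref{rem:39}.

Several ingredients are due to others.
The self-duality of the orbifolds of $V^\natural$ by Fricke elements was proved by
Paquette, Persson, and Volpato \cite{PPV}.
The parafermion subalgebras of $V^\natural$ were conjectured in \cite{HKO}
and constructed by Volpato \cite{Vo}, whose method we follow in
Proposition \ref{prop:reflection}.
Killing cohomology classes by enlarging the group is the method of \cite{EG1}.
The equivariant Witt groups we use are close to those in \cite{ACH,BT}.

Section \ref{sec:prelim} fixes notation and states the results we quote.
Section \ref{sec:real} turns the reconstruction of gaugings into a question on Witt groups.
Section \ref{sec:sigma} deals with the $\sigma$-involutions of $U$,
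and Section \ref{sec:29} shows that lattices cannot replace them.
The main theorem is proved in Section \ref{sec:main}, and
Section \ref{sec:examples} contains its applications.

\section{Preliminaries}\label{sec:prelim}

All groups denoted by $G$, $H$, or $\Gamma$ are finite.
We write $\zeta_n = \exp(2\pi\sqrt{-1}/n)$, and $\Dih_{2n}$ for a dihedral group of order $2n$.

\subsection{Metric modules}\label{subsec:metric}

A metric $G$-module is a finite abelian group $A$ with a nondegenerate quadratic form
$q : A \to \Q/\Z$ and an action of $G$ preserving $q$.
Set $b(x,y) = q(x+y)-q(x)-q(y)$.
A subgroup $I$ is isotropic if $q(I) = 0$.
If $I$ is also $G$-invariant, then $I^\perp/I$ is a metric $G$-module,
which we call a reduction of $A$.
We call $A$ metabolic if $0$ is a reduction, and anisotropic if it has no nonzero
invariant isotropic subgroup.

Metric $G$-modules modulo metabolic ones form the Witt group $\CW(G)$.
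A reduction of $A$ has the same class $[A]$, and $[A] = 0$ only if $A$ is metabolic.
The group $\CW(G)$ is the direct sum over primes $r$ of the subgroups $\CW(G)_r$
of classes of $r$-groups.
Moreover, $8[A] = 0$.
Indeed, choose $m > 0$ with $mq = 0$ and an integral quaternion of norm $-1$ modulo $m$.
Multiplication by it on $A^4$ changes the sign of $q$, so its graph shows that
$A^8$ is metabolic.

A $G$-lattice is a positive definite even lattice $L$ on which $G$ acts by isometries.
Then $L^*/L$ is a metric $G$-module.
For $G = 1$, every metric module is of this form \cite{Ni}.
If $X$ is a positive definite rational quadratic space with an action of $G$,
then $\partial X = [L^*/L]$ does not depend on the $G$-lattice $L$ spanning $X$,
and its $r$-part depends only on $X \otimes \Q_r$.

A group is $2$-hyperelementary if it has the form $C \rtimes S$
with $C$ cyclic of odd order and $S$ a $2$-group.
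Let $GW(\Z,G)$ be the Witt ring of $\Z G$-lattices with an invariant unimodular
symmetric bilinear form.
By Dress \cite{Dr}, an odd multiple of its identity is a sum of elements induced from
$2$-hyperelementary subgroups.
This ring acts on $\CW(G)$ by tensor product, and the projection formula holds.
Since $8\CW(G) = 0$, we have the next lemma.

\begin{lemma}\label{lem:dress}
$\CW(G)$ is generated by classes induced from $2$-hyperelementary subgroups.
\end{lemma}

\subsection{Gaugings}\label{subsec:gauging}

We regard modular categories as nondegenerate braided fusion categories,
and dimension means Frobenius--Perron dimension.
Let $\CC(A)$ be the pointed modular category of $(A,q)$.
Its group of braided autoequivalences is $O(A)$.
For a connected \'etale algebra $B$ in a modular category $\CE$, the category
$\CE_B^{\loc}$ of local $B$-modules is called a condensation of $\CE$.
For instance, $\CC \boxtimes \CC^{\rev}$ condenses to $\Vect$.

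A gauging of a modular category $\CC$ by $G$ is the equivariantization $\CX^G$ of
a faithfully graded braided $G$-crossed extension $\CX$ of $\CC$.
Equivalently, it is a modular category with a Tannakian subcategory $\Rep(G)$
such that the condensation by the regular algebra $\Fun(G)$ is $\CC$.
Its dimension is $|G|^2 \dim \CC$.
If $\CC = \CC(A)$, then a gauging makes $A$ a metric $G$-module.
We use the following results.

(1) The Drinfeld center $\CZ(\CX)$ is $\CX^G \boxtimes \CC^{\rev}$ \cite[Corollary 3.30]{DMNO}.

(2) If $\CY$ is a fusion subcategory of a fusion category $\CY'$, or the target of
a dominant tensor functor from $\CY'$, then $\CZ(\CY)$ is a condensation of $\CZ(\CY')$
\cite{BN,DMNO}.

(3) The $G$-extensions of $\CC$ as a fusion category are classified by
a homomorphism from $G$ to the Brauer--Picard group, an element of a torsor over
$H^2(G,Q)$ with $Q$ the group of invertible objects of $\CZ(\CC)$, and an element of
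a torsor over $H^3(G,\C^\times)$.
This is compatible with pullback.
For a braided crossed extension, the homomorphism is determined by the action of $G$ on $\CC$
up to isomorphism of functors.
An action on $\CC(A)$ admits a gauging if $H^3(G,A) = H^4(G,\C^\times) = 0$ \cite{ENO1}.

(4) The Tannakian subcategories of $\CX^G$ containing $\Rep(G)$ correspond to the
$G$-stable Tannakian subcategories of $\CC$.
If $\Rep(G)$ is a maximal Tannakian subcategory, then $\CC$ is called the core of $\CX^G$.
The core, together with the image of $G$ in its group of braided autoequivalences,
depends only on $\CX^G$ up to equivalence \cite[Sections 4 and 5]{DGNO}.

(5) The core of a weakly group-theoretical modular category is pointed, or is the product of
a pointed category and an Ising category \cite{Na2}.

\subsection{Vertex operator algebras}\label{subsec:voa}

A vertex operator algebra $V$ is strongly rational if it is simple, self-dual, rational,
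$C_2$-cofinite, and of CFT-type.
We call it positive if, in addition, every irreducible module other than $V$
has positive conformal weight.
In that case the categorical dimensions in $\Rep(V)$ are positive \cite{DLN}.
We say that a modular category is \emph{realizable} if it is braided equivalent to $\Rep(V)$
for a positive $V$.

(1) Let $V$ be positive.
A connected \'etale algebra $B$ in $\Rep(V)$ is a positive vertex operator algebra
with module category $\Rep(V)_B^{\loc}$.
Conversely, a strongly rational conformal extension of a strongly rational
vertex operator algebra is given by a connected \'etale algebra \cite{CKM,HKL,Mc2}.
Hence products and condensations of realizable categories are realizable.

(2) If $V$ is strongly rational and $G \le \Aut(V)$, then $V^G$ is strongly rational.
This is proved in \cite{CM,Mc2,Mi} for solvable $G$, and in \cite{Ri} in general.
The twisted $V$-modules form a braided $G$-crossed extension of $\Rep(V)$,
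and $\Rep(V^G)$ is its equivariantization \cite{Mc1}.

(3) Suppose $V$ is positive with $\Rep(V) = \CC(A)$, and write $V^x$ for the irreducible
module labeled by $x \in A$.
For an isotropic subgroup $I$, the simple current extension
$V_I = \bigoplus_{x \in I} V^x$ has the module category $\CC(I^\perp/I)$.
Restriction identifies $N_{\Aut(V_I)}(\hat I)/\hat I$ with the stabilizer of $I$ in $\Aut(V)$,
where $\hat I = \Hom(I,\C^\times)$ \cite{Sh}.

(4) A lattice vertex operator algebra $V_L$ is positive with $\Rep(V_L) = \CC(L^*/L)$.
Its automorphism group is generated by the $\exp(v_{(0)})$ for $v \in (V_L)_1$
and a finite group $O(\hat L)$, which is an extension of $O(L)$ by $\Hom(L,\Z_2)$ \cite{DN}.
The former fix every irreducible module, and the latter acts on $L^*/L$ through $O(L)$.

\subsection{$\sigma$-involutions}\label{subsec:sigma}

Let $k \ge 3$.
The parafermion vertex operator algebra $W = K(\mathfrak{sl}_2,k)$ is the commutant of
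the coroot $h$ in the affine vertex operator algebra $L(k,0)$.
The Weyl reflection induces an involution $\theta$ of $W$.
The space of Heisenberg highest weight vectors of charge $0$ in $L(k,2j)$ is
an irreducible $W$-module $M^{2j,j}$.
A direct sum of such modules is said to be of $\sigma$-type.
Under $W^{\la \theta \ra}$, the module $M^{2j,j}$ splits into two inequivalent irreducible
modules $(M^{2j,j})^\epsilon$, $\epsilon = 0,1$, with the top level in $(M^{2j,j})^0$.

Suppose $U \supset W$ is of $\sigma$-type.
Lam and Yamada \cite[Section 3]{LY} prove that multiplication by $(-1)^{j+\epsilon}$
on the summands $(M^{2j,j})^\epsilon$ is an automorphism $\sigma_W$ of $U$.

\section{Realizable metric modules}\label{sec:real}

In this section, we show that the realization of a gauging is governed by a Witt class.
A cover of $G$ is a finite group with a surjection onto $G$ whose kernel is solvable.
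We call a metric $G$-module $A$ \emph{realizable} if a cover of $G$ acts on a positive $V$
with $\Rep(V) \cong \CC(A)$, and permutes the irreducible modules as $G$ permutes $A$.
For a $G$-lattice $L$, the module $L^*/L$ is realizable.
Let $\CR(G) \subset \CW(G)$ be the set of classes of realizable modules.

\begin{lemma}\label{lem:closure}
\textup{(1)}
Orthogonal sums, pullbacks along group homomorphisms, induced modules, and reductions
of realizable modules are realizable.

\textup{(2)}
$\CR(G)$ is a subgroup of $\CW(G)$, and $A$ is realizable if $[A] \in \CR(G)$.
\end{lemma}

\begin{proof}
For sums and pullbacks, use fiber products of covers.
If a cover $\tilde H$ of a subgroup $H$ of index $m$ acts on $V$, then the preimage of
$G \le H \wr \mathrm{Sym}_m$ in $\tilde H \wr \mathrm{Sym}_m$ acts on $V^{\otimes m}$.
This realizes the induced module.
For reductions, use (3) of Section \ref{subsec:voa}.
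Thus (1) holds, and $\CR(G)$ is a subgroup as $8\CW(G) = 0$.

Let $P$ be the free abelian group with basis $e_x$, $x \in A$,
and let $\pi : P \to A$ send $e_x$ to $x$.
For $x \ne y$, let $\la e_x,e_y \ra$ be the representative of $b(x,y)$ in $[0,1)$.
Let $\la e_x,e_x \ra/2$ be the representative of $q(x)$ in $[m,m+1)$.
For a large integer $m$, this form is positive definite.
It is $G$-invariant and $\la v,v \ra/2 \equiv q(\pi v) \pmod{\Z}$.
So $L = \ker \pi$ is a $G$-lattice with $P \subset L^*$ and $P/L \cong A$.
Hence $L^*/L = A \oplus A'$ for some $A'$.
If $[A] \in \CR(G)$, there is a realizable $A''$ with $[A''] = -[A']$.
Then $A' \oplus A''$ is metabolic, and $A$ is a reduction of $L^*/L \oplus A''$.
\end{proof}

The next lemma takes care of the anisotropic modules which are not semisimple.

\begin{lemma}\label{lem:2group}
If $S$ is a $2$-group, then $\CW(S)_2 \subset \CR(S)$.
\end{lemma}

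\begin{proof}
Let $A \ne 0$ be anisotropic of $2$-power order.
Modules with trivial action are realizable, so we may assume that $A$ has no nonzero
nondegenerate submodule with trivial action.
There is a fixed element $\psi$ of order $2$, and $q(\psi) \ne 0$.
If $q(\psi) = \pm 1/4$, then $\la \psi \ra$ is nondegenerate. So $q(\psi) = 1/2$.
A second such element $\psi'$ would satisfy $q(\psi') = q(\psi+\psi') = 1/2$,
and $\la \psi,\psi' \ra$ would be nondegenerate.
Thus $\psi$ is unique.

Suppose $\psi^\perp \ne \la \psi \ra$.
Take $x \in \psi^\perp$ whose image in $\psi^\perp/\la \psi \ra$ is fixed and of order $2$.
Since $q(x+\psi) \ne q(x)$, the element $x$ is fixed.
The uniqueness of $\psi$ gives $2x = \psi$.
Then $b(x,\psi) = 4q(x) = q(\psi) = 1/2$, a contradiction.

Therefore $|A| = 4$.
The two elements outside $\la \psi \ra$ have the same value $q = j/8$ with $1 \le j \le 8$,
and $S$ can only exchange them.
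So $A$ is the discriminant group of
$D_j = \{ a \in \Z^j \mid \sum_i a_i \in 2\Z \}$.
The exchange is induced by changing the sign of the last coordinate.
In the language of \cite{LY}, this is the RSSD involution of a sublattice $\sqrt{2}A_1$.
\end{proof}

The following proposition adapts the arguments of \cite{EG1} and \cite[Section 2]{GR}.

\begin{proposition}\label{prop:gauging}
Let $\CD$ be a gauging of $\CC(A)$ by $G$.
If the metric $G$-module $A$ is realizable, then $\CD$ is realizable.
\end{proposition}

\begin{proof}
Let $\CD = \CX^G$, and let a cover $G_1$ of $G$ act on $V$ as in the definition.
Let $G_1$ permute $m|G_1|$ copies of $V_{E_8}$ freely.
For $1 \ne g \in G_1$, the conformal weight of the irreducible $g$-twisted module for
their tensor product is a positive constant times $m$.
Tensor $V$ with this product for a large $m$.
Since there are finitely many irreducible twisted modules, we may then assume that
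the action is faithful and that $V^{G_1}$ is positive.
Let $\CY$ be the category of twisted $V$-modules.

Consider the fusion categories whose center is realizable.
By (2) of Section \ref{subsec:gauging}, this class is closed under products,
fusion subcategories, and dominant images.
It contains $\CY$, since $\CZ(\CY) = \CY^{G_1} \boxtimes \CC(A)^{\rev}$ and
pointed categories are realized by lattices.
The same argument with $A = 0$ shows that, for any $H$, it contains $\Vect_H^\omega$
for some $\omega \in H^3(H,\C^\times)$.
As $\omega^{|H|} = 1$, it contains the diagonal subcategory $\Vect_H$ of
the $|H|$-th power of $\Vect_H^\omega$.

The category $\CY$ and the pullback of $\CX$ to $G_1$ are extensions of $\CC(A)$ with
the same homomorphism to the Brauer--Picard group.
A class in $H^2(G_1,Q)$ with $Q$ finite vanishes on the group extension it defines.
A class in $H^3(G_1,\C^\times)$ comes from a finite group of roots of unity.
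By dimension shifting it is the coboundary of a class of degree $2$ with finite coefficients,
so it also vanishes on a cover.
Apply these two remarks in turn.
By (3) of Section \ref{subsec:gauging}, there is a cover $G_2$ of $G_1$ on which
the pullbacks of $\CX$ and $\CY$ are equivalent fusion categories.

The pullback of $\CY$ is a fusion subcategory of $\CY \boxtimes \Vect_{G_2}$,
and $\CX$ is a dominant image of its pullback.
Hence $\CZ(\CX) = \CD \boxtimes \CC(A)^{\rev}$ is realizable.
Finally, $\CD$ is a condensation of $\CZ(\CX) \boxtimes \CC(A)$.
\end{proof}

If $G$ is solvable, then so is every group by which we have taken an orbifold.

\section{$\sigma$-involutions of an orbifold of $V^\natural$}\label{sec:sigma}

We first determine how a $\sigma$-involution permutes the irreducible modules.
The $\mathfrak{sl}_2$ in the proof is the one used in \cite{PPV} and \cite{Vo}.

\begin{proposition}\label{prop:reflection}
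Let $U$ be positive with $U_1 = 0$ and $\Rep(U) = \CC(A)$.
Let $k \ge 3$ be odd, and suppose that $x \in A$ has order $k$ and that $U^x$ has
conformal weight $1-1/k$.
Then $U$ is of $\sigma$-type over a subalgebra $W \cong K(\mathfrak{sl}_2,k)$.
The involution $\sigma_W$ acts on $A = \la x \ra \oplus x^\perp$ as $-1$ on $\la x \ra$
and as $1$ on $x^\perp$.
\end{proposition}

\begin{proof}
Let $\la \gamma,\gamma \ra = 2k$. For $y \in x^\perp$, set
\[
  \tilde U^y = \bigoplus_{i \in \Z_k} U^{y+ix} \otimes V_{\Z\gamma + i\gamma/k}.
\]
Since $q(x) = -1/k$, the space $\tilde U = \tilde U^0$ is a simple current extension of
$U \otimes V_{\Z\gamma}$, and each $\tilde U^y$ is a $\tilde U$-module.
Let $h = \gamma(-1)\mathbf{1}$.
The eigenvalues of $h_{(0)}$ on $\tilde U^y$ are even integers.
The Heisenberg highest weight vectors of eigenvalue $2i$ form the $U$-module $U^{y+ix}$.

The Lie algebra $\tilde U_1$ is reductive \cite{DM1}.
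The centralizer of $h$ in it is $\C h$ because $U_1 = 0$.
The top level of $U^x \otimes e^{\gamma/k}$ has weight $1$ and eigenvalue $2$.
So $\tilde U_1 \cong \mathfrak{sl}_2$ with a standard basis $e,h,f$, and the level is
$\la \gamma,\gamma \ra/2 = k$.
By \cite{DM2}, $\tilde U_1$ generates $L(k,0)$, and all $\tilde U$-modules are integrable.
The commutant $W$ of $h$ in $L(k,0)$ lies in $U$.
Only the modules $L(k,2j)$ occur in $\tilde U$, so $U$ is of $\sigma$-type over $W$.

Let $w = \exp(e_{(0)})\exp(-f_{(0)})\exp(e_{(0)})$.
It is an automorphism of $\tilde U$ with $w(h) = -h$.
It preserves $U$ and restricts to $\theta$ on $W$.
Hence it acts on $(M^{2j,j})^0$ and $(M^{2j,j})^1$ by opposite scalars.
The top level of $M^{2j,j}$ is the zero weight space of the $(2j+1)$-dimensional
$\mathfrak{sl}_2$-module, on which $w = (-1)^j$.
Thus $w$ restricts to $\sigma_W$ on $U$.

The operator $w$ also acts on each $\tilde U^y$, where it changes the sign of $h_{(0)}$.
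So it maps $U^{y+ix}$ to $U^{y-ix}$ and intertwines the actions of $U$ through $\sigma_W$.
\end{proof}

Let $g$ be an element of order $59$ of the Monster $\Aut(V^\natural)$,
and set $U = (V^\natural)^{\la g \ra}$.
The normalizer of $\la g \ra$ is a Frobenius group $59:29$ \cite{Atlas}.
All nontrivial powers of $g$ have the same McKay--Thompson series $T(\tau)$,
which satisfies $T(-1/59\tau) = T(\tau)$ \cite{Bo,CN}.
By \cite{DLM}, the character of the irreducible $g^a$-twisted module for $g^a \ne 1$
is a multiple of $T(-1/\tau) = T(\tau/59)$.
Its conformal weight is therefore $1-1/59$.
By \cite{EMS}, $U$ is positive and $\Rep(U) = \CC(A)$, where $A$ is a hyperbolic plane
over $\F_{59}$.
One of the two isotropic lines of $A$, say $I$, satisfies $V^\natural = U_I$.

By (3) of Section \ref{subsec:voa}, the stabilizer of $I$ in $\Aut(U)$ is
a group $\la t \ra$ of order $29$.
It acts faithfully on $I$, so $t$ has eigenvalues $u^{\pm 1}$ on $A$
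with $u \in \F_{59}^\times$ of order $29$.
The top level of the $g$-twisted module lies in a module $U^x$ of conformal weight $1-1/59$.
Proposition \ref{prop:reflection} gives an involution $\sigma_W$ acting on $A$ as a reflection.
A reflection of a hyperbolic plane exchanges the two isotropic lines.
Hence $\la t \ra$ has index $2$ in $\Aut(U)$, and we have proved the following theorem.

\begin{theorem}\label{thm:59}
Let $U = (V^\natural)^{\la g \ra}$ with $g$ of order $59$.
Then $\Aut(U) \cong \Dih_{58}$, and its involutions are $\sigma$-involutions associated with
subalgebras $K(\mathfrak{sl}_2,59)$.
It acts faithfully and irreducibly on the group $\F_{59}^2$ of irreducible $U$-modules.
\end{theorem}

\section{The field $\Q(\zeta_{29})$ and lattice orbifolds}\label{sec:29}

In this section, we show that the action in Theorem \ref{thm:59} cannot be obtained
from a lattice.
Set $\zeta = \zeta_{29}$ and $F = \Q(\zeta+\zeta^{-1})$.
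We write $\Cl^+$ for the narrow class group.

\subsection{Class groups}

The class numbers of $\Q(\zeta)$ and $F$ are $8$ and $1$ \cite[Tables]{Wa}.
The part of the next lemma concerning $\Q(\zeta)$ is known.
The estimate in its proof is that of Amoroso and Dvornicich \cite{AD},
which was applied to such primes by Plans \cite{Pl}.

\begin{lemma}\label{lem:class}
$\Cl^+(F) \cong \Z_2^3$, and each prime of $F$ above $59$ has nontrivial class.
For every subfield $K$ of $F$, the primes above $59$ generate $\Cl^+(K)$.
\end{lemma}

\begin{proof}
The quartic subfield of $\Q(\zeta)$ has odd class number \cite[Theorem 10.4]{Wa}.
So the Galois subgroup of order $7$ fixes no nontrivial class in $\Cl(\Q(\zeta))$.
Hence this class group is $\Z_2^3$, and it is a simple Galois module.

The prime $59$ splits completely in $\Q(\zeta)$.
Suppose a prime $\mathfrak p$ above it has a generator $\alpha$.
Let $\varphi(\zeta) = \zeta^7$, and set
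$\beta = \alpha^7\varphi(\bar\alpha) - \bar\alpha^7\varphi(\alpha)$.
Then $\beta \equiv 0 \pmod 7$.
The two terms have different valuations at $\mathfrak p$, so $\beta \ne 0$.
They have equal absolute values under each embedding.
Taking norms, we get $7^{28} \le 2^{28} \cdot 59^8$, that is, $(7/2)^7 \le 59^2$.
This is false.
Thus $\mathfrak p$ is not principal, and its conjugates generate $\Cl(\Q(\zeta))$.

Since $\Q(\zeta)/K$ is totally ramified at $29$, the norm
$\Cl(\Q(\zeta)) \to \Cl^+(K)$ is surjective.
It remains to show that it is injective for $K = F$.
Suppose the norm of $\mathfrak a$ has a totally positive generator $\delta$.
Then $\delta$ is a local norm at all places not above $29$.
By reciprocity and Hasse's norm theorem, $\delta$ is a global norm.
So $\mathfrak a$ is equivalent to an ideal of norm $1$,
which has the form $\mathfrak b/\bar{\mathfrak b}$.
As $F$ has class number $1$, this ideal is equivalent to $\mathfrak b^2$, which is principal.
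\end{proof}

For a prime $P$ of $F$ not dividing $58$, let $M_P = \Z[\zeta]/P\Z[\zeta]$.
It is a simple module for $\Dih_{58} = \la t,s \ra$, where $t$ acts as $\zeta$
and $s$ acts as complex conjugation.
The module in Theorem \ref{thm:59} is $M_P$ for a prime $P$ above $59$.

\begin{lemma}\label{lem:nolattice}
Let $H \to \Dih_{58}$ be surjective, and let $L$ be an $H$-lattice with
$L^*/L \cong M_P$ as $H$-modules.
Then $P$ is trivial in $\Cl^+(F)$.
\end{lemma}

\begin{proof}
Replace $H$ by a minimal subgroup mapping onto $\Dih_{58}$.
The kernel $N$ then lies in the Frattini subgroup, so only $2$ and $29$ can divide $|N|$.
After inverting $58$, the fixed sublattice $L^N$ is an orthogonal summand of $L$
with the same discriminant group.

Set $\CO = \CO_F[1/58]$.
Let $L'$ be the orthogonal summand of $L^N[1/58]$ on which $s = 1$ and
$1+t+\cdots+t^{28} = 0$.
It is a projective $\CO$-module through the self-adjoint operator $t+t^{-1}$.
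So its form is $\Tr_{F/\Q} \circ \phi$ for a totally positive definite symmetric
$F$-bilinear form $\phi$.
As $F$ is unramified outside $29$, the two forms define the same dual of $L'$.
The order ideal of the discriminant module of $L'$ is thus $(\det \phi)\mathfrak a^2$
for a fractional ideal $\mathfrak a$.
This module is the fixed subspace $\CO/P$ of $s$ in $M_P$.
Hence $P\CO = (\det \phi)\mathfrak a^2$ with $\det \phi$ totally positive.

Since $2$ is a primitive root modulo $29$, the only primes of $F$ dividing $58$
are $(2)$ and $(2-\zeta-\zeta^{-1})$.
Both are trivial in $\Cl^+(F)$, and this group has exponent $2$.
\end{proof}

\subsection{Extensions of lattice orbifolds}

The next lemma describes the condensations of a gauging.
Related statements are found in \cite{BJLP,GLM}.

\begin{lemma}\label{lem:condense}
Let $\CE$ be a gauging of $\CC(A)$ by $G$, and let $B$ be a connected \'etale algebra in $\CE$.
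Then there are a subgroup $H \le G$ and an $H$-invariant isotropic subgroup $I \subset A$
such that $\CE_B^{\loc}$ is a gauging of $\CC(I^\perp/I)$ by a quotient of $H$,
with the induced action on $I^\perp/I$.
\end{lemma}

\begin{proof}
Write $\CE = \CX^G$.
We may condense \'etale subalgebras of $B$ one after another.
The part of $B$ in $\Rep(G)$ is $\Fun(G/H)$ for some $H$, and condensing it replaces $G$ by $H$.
So assume that this part is trivial.
Then the underlying algebra $\bigoplus_g B_g$ of $B$ in $\CX$ is connected and separable.
Its component $B_1$ is the algebra of an invariant isotropic subgroup $I$.
It centralizes $\Rep(G)$, and condensing it gives a gauging of $\CC(I^\perp/I)$ by $G$.
So assume also that $B_1 = \mathbf{1}$.

Let $Y$ be a simple summand of $B_g$.
The free module $Y \otimes B$ has the endomorphism space
$\Hom(Y,Y \otimes B) = \Hom(Y,Y \otimes B_1) = \C$, so it is simple.
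Multiplication $Y \otimes B \to B$ is therefore an isomorphism.
Thus $Y = B_g$ is invertible, $N = \{ g \mid B_g \ne 0 \}$ is a normal subgroup,
and $\dim B = |N|$.

Let $\CE_N$ be the gauging of $\CC(A)$ by $N$ obtained by condensing $\Fun(G/N)$.
We regard $B$ as an algebra in $\CE_N$.
For $x \in \CC(A)$ and $n \in N$, the double braiding
$x \otimes B_n \to n(x) \otimes B_n$ comes from an isomorphism $x \to n(x)$.
Since $B$ is an algebra, these isomorphisms define an $N$-equivariant structure on $x$.
It is the unique one for which $x$ centralizes $B$.
We obtain a braided embedding $\CC(A) \to \CE_N$ compatible with the action of $G$.
Hence $\CE_N = \CC(A) \boxtimes \CE'$ with $B \in \CE'$ and
$\dim \CE' = |N|^2 = (\dim B)^2$.
It follows that $(\CE_N)_B^{\loc} = \CC(A)$.

The subcategory $\Rep(G/N)$ centralizes $B$ and embeds into $\CE_B^{\loc}$.
We have just shown that condensing its regular algebra gives $\CC(A)$ with the given action.
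\end{proof}

\begin{theorem}\label{thm:nonlattice}
Let $A$ be a metric $\Dih_{58}$-module with underlying module $M_P$,
where $P$ is nontrivial in $\Cl^+(F)$.
Let $\CD$ be a gauging of $\CC(A)$ by $\Dih_{58}$ with this action.
Then $\CD$ is not the module category of a strongly rational conformal extension of $V_L^G$,
for any positive definite even lattice $L$ and any finite $G \le \Aut(V_L)$.
In particular, this applies to $\CD = \Rep(U^{\Aut(U)})$ with $U$ as in Theorem \ref{thm:59}.
\end{theorem}

\begin{proof}
Suppose it is.
Apply Lemma \ref{lem:condense} to $\Rep(V_L^G)$, and enlarge $I$ to a maximal
$H$-invariant isotropic subgroup of $L^*/L$.
Then the core of $\CD$ is $\CC(I^\perp/I)$, with the group induced by $H$.
Since $A$ is simple, the core is also $\CC(A)$, with the group $\Dih_{58}$.
By (4) of Section \ref{subsec:gauging}, there is an isometry $I^\perp/I \cong A$
carrying the image of $H$ onto $\Dih_{58}$.

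By (4) of Section \ref{subsec:voa}, the image of $H$ in $O(L^*/L)$ is that of
a subgroup $H'$ of $O(L)$.
The overlattice of $L$ given by $I$ is an $H'$-lattice with discriminant module $A$.
This contradicts Lemma \ref{lem:nolattice}.
The last assertion follows from Lemma \ref{lem:class}.
\end{proof}

\section{Reconstruction of gaugings}\label{sec:main}

\subsection{Admissible groups}

We call a positive integer $n$ \emph{good} if no real subfield of $\Q(\zeta_n)$ has
a quadratic extension which is unramified at all finite places and in which all primes
dividing $n$ split.

\begin{lemma}\label{lem:good}
An integer $n \ge 3$ is good if $\Q(\zeta_n)$ has odd class number and has only one prime
above some prime divisor $r$ of $n$.
In particular, all powers of $2$ and all $n \le 38$ other than $29$ are good.
\end{lemma}

\begin{proof}
A quadratic extension as in the definition lies in $\Q(\zeta_n)$, since the class number is odd.
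Then the prime above $r$ cannot split in it.

The integers $1$ and $2$ are good because $\Q$ has no unramified extension.
The class number is odd for powers of $2$ \cite[Theorem 10.4]{Wa}.
For $n \le 38$ it is $1$, except that it is $3, 8, 9, 37$ for $n = 23, 29, 31, 37$
\cite[Chapter 11 and Tables]{Wa}.
The condition on $r$ is clear if $n$ is a prime power or twice a prime power.
For the other values, take $r = 2$ if $n = 12, 20, 24, 36$, take $r = 3$ if $n = 15, 21, 30$,
and take $r = 7, 11, 5$ if $n = 28, 33, 35$, respectively.
In each case $r$ generates the units modulo the part of $n$ prime to $r$.
\end{proof}

We call a group \emph{admissible} if the order of each element is good or equal to $29$,
or if the group is a $p$-group.
Subgroups and quotients of admissible groups are admissible.

\begin{theorem}\label{thm:witt}
If $G$ is admissible, then $\CR(G) = \CW(G)$.
\end{theorem}

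The proof occupies the next three subsections.
Throughout them, $G$ is a counterexample of minimal order.
We have $G \ne 1$ by Section \ref{subsec:metric}.

\subsection{Structure of $G$}\label{subsec:structure}

By Lemmas \ref{lem:dress} and \ref{lem:closure}, $G = C \rtimes S$ is $2$-hyperelementary.
Let $A$ be anisotropic.
It is the orthogonal sum of the $C$-fixed subgroup $A'$ of its $2$-part and a complement $A''$.
The class of $A'$ lies in $\CR(G)$ by Lemma \ref{lem:2group}.
Let $M$ be a simple submodule of $A''$.
If $M \subset M^\perp$, then $q$ is an invariant homomorphism $M \to \frac12\Z/\Z$.
It vanishes, since either $|M|$ is odd or $C$ has no nonzero fixed point on $M$.
This is impossible, so $M$ is an orthogonal summand.
Thus $A''$ is an orthogonal sum of simple modules.

Consequently, there is a simple metric module $M$ with $[M] \notin \CR(G)$.
By minimality, any such $M$ is faithful and is not induced from a proper subgroup.

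Suppose $G$ has a noncyclic abelian normal subgroup.
Then it has an elementary abelian normal $2$-subgroup $E$ of rank at least $2$.
Since $M$ is faithful, $|M|$ is odd and $E$ has at least two eigenspaces on $M$.
These are mutually orthogonal and permuted transitively by $G$, so $M$ is induced.
This is a contradiction.

Let $Z$ be a maximal abelian normal subgroup containing $C$.
Then $Z$ is cyclic, say of order $n$.
As $G/Z$ is a $2$-group, the maximality gives $C_G(Z) = Z$. In particular, $n > 1$.
If a prime $r$ divides $n$, then no simple module of $r$-power order is faithful.
The above decomposition of anisotropic modules now gives
\begin{equation}\label{eq:npart}
  \CW(G)_r \subset \CR(G) \quad \text{for all primes } r \mid n.
\end{equation}

\subsection{Modules of order prime to $n$}\label{subsec:azumaya}

We regard $G/Z$ as a subgroup of $\mathrm{Gal}(\Q(\zeta_n)/\Q)$.
Let $d$ be its order, $K$ its fixed field, and $K^+$ the maximal real subfield of $K$.
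Set $\CO = \CO_K[1/n]$.
Let $e$ be the idempotent of the faithful characters of $Z$, and set $\Lambda = \Z[1/n]Ge$.
This is a crossed product for the unramified extension $\Z[\zeta_n,1/n]$ of $\CO$,
so it is an Azumaya algebra of degree $d$ over $\CO$.
The involution $g \mapsto g^{-1}$ induces complex conjugation on $\CO$.

For a prime $P$ of $\CO$ with residue field $k_P$, the algebra
$\Lambda/P\Lambda \cong M_d(k_P)$ has a unique simple module $M_P$.
As $M$ is faithful and self-dual, its underlying module is $M_{P_0}$ for some
$P_0 = \bar P_0$.

If $K$ is real, then $\Lambda_\Q = \Lambda \otimes \Q$ splits at all real places.
Indeed, if $n$ is odd, then $G$ splits over $Z$ and $\Lambda_\Q \cong M_d(K)$.
If $n$ is even, then the symmetric elements form a direct summand of $\Lambda$.
Its rank is $d(d+1)/2$, because $M_{P_0}$ carries a symmetric form.
So the characters belonging to $e$ have Frobenius--Schur indicator $1$.

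For $P = \bar P$, let $\CW_P$ be the group of classes of metric modules which are
$P$-primary $\Lambda$-modules.
By Section \ref{subsec:structure}, it is generated by the forms on $M_P$.
Let $\varepsilon_P : \CW_P \to \Z_2$ be the composition length modulo $2$.
Set $\CW' = \bigoplus_{P = \bar P} \CW_P$ and $\varepsilon = (\varepsilon_P)_P$.

A form on $M_P$ is determined by its bilinear form, since $Z$ has no nonzero fixed point.
Two forms differ by a conjugation invariant scalar in $k_P^\times$,
and they are isometric if this scalar has the form $a\bar a$.
Hence $\varepsilon_P$ is injective if $K$ is not real or if $P$ divides $2$.
In the remaining case, the kernel of $\varepsilon_P$ is generated by
\begin{equation}\label{eq:kernel}
  [M_P] - [M_P^u],
\end{equation}
where $M_P$ carries any one form and $M_P^u$ is its multiple by a nonsquare $u \in k_P$.

Let $X$ be a $\Lambda_\Q$-module with a positive definite invariant rational form.
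Denote by $\partial' X$ the part of $\partial X$ prime to $n$.
A pair of primes $P \ne \bar P$ contributes a metabolic module.
So \eqref{eq:npart} implies that
\begin{equation}\label{eq:boundary}
  \partial' X \in \CR(G) \cap \CW'.
\end{equation}

To construct such spaces we need splitting fields.
The proof of the next lemma is the usual one for the Hasse--Schilling--Maass theorem,
see \cite[Section 33]{Re}.

\begin{lemma}\label{lem:field}
Let $\delta \in K^+$ be totally positive.
There is a totally real extension $E_0 = K^+(\lambda)$ of degree $d$ such that
$\lambda$ is totally positive of norm $\delta$ and $E = KE_0$ splits $\Lambda_\Q$.
If $K$ is real, a given prime of $\CO$ can be required to split completely in $E$ when $\delta = 1$.
\end{lemma}

\begin{proof}
We choose a monic polynomial over $K^+$ of degree $d$ with constant term $(-1)^d\delta$.
At each real place, we require $d$ distinct positive roots.
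At the finite places below those where $\Lambda_\Q$ is not split, and at one auxiliary place,
we require irreducibility.
This is possible locally.
In fact, the reduced norm of a local division algebra of degree $d$ is surjective,
and each fiber contains an element generating a maximal subfield.
At the given prime, where $\Lambda_\Q$ is split, we require $d$ distinct local roots.
These conditions are open, so weak approximation gives a global polynomial.
Let $\lambda$ be a root.

If $K$ is not real, then $\Lambda_\Q$ has an involution of the second kind.
So it is split at every place of $K$ fixed by conjugation \cite[Chapter 10]{Sc}.
In both cases, $E/K$ therefore has local degree $d$ wherever $\Lambda_\Q$ is not split.
\end{proof}

\begin{lemma}\label{lem:parity}
\textup{(1)}
$\ker \varepsilon \subset \CR(G)$.

\textup{(2)}
For each totally positive $\delta \in K^+$, the vector
$(v_P(\delta) \bmod 2)_{P = \bar P}$ lies in $\varepsilon(\CR(G) \cap \CW')$.
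\end{lemma}

\begin{proof}
Take $E$ and $\lambda$ as in Lemma \ref{lem:field}.
The simple $\Lambda_\Q \otimes_K E$-module $X$ has dimension $d$ over $E$.
By averaging, it has a $G$-invariant totally positive definite hermitian form $\phi$,
which is symmetric if $K$ is real.

Let $X_1$ and $X_\lambda$ be $X$ with the forms $\Tr_{E/\Q}(\phi)$ and
$\Tr_{E/\Q}(\lambda\phi)$.
Choose an $\CO_E G$-lattice which is even for both.
Its two duals differ by the factor $\lambda^{-1}$.
So the $\CO$-lengths of the $P$-parts of the two discriminant modules differ by
$d\,v_P(N_{E/K}\lambda) = d\,v_P(\delta)$.
As $M_P$ has $\CO$-length $d$, we get
$\varepsilon_P(\partial' X_\lambda - \partial' X_1) \equiv v_P(\delta)$.
Thus (2) follows from \eqref{eq:boundary}.

For (1), let $K$ be real and let $P$ lie above an odd prime $r$.
Choose $E$ so that $P$ splits completely, and fix a prime $\mathfrak P$ above $P$.
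Let $D$ be a quaternion algebra over $E$ ramified exactly at the real places,
at $\mathfrak P$, and, if parity requires it, at one place dividing $n$.
Its norm form $\nu$ is totally positive definite.
Give $Y = X \otimes_E D$ the form $\Tr_{E/\Q}(\phi \otimes \nu)$.

At a finite place other than $\mathfrak P$ and prime to $n$, the form $\nu$ is hyperbolic.
Such a place does not contribute to $\partial' Y$.
The completion $E_{\mathfrak P} = K_P$ is unramified over $\Q_r$.
All $G$-invariant lattices in $X_{\mathfrak P}$ over its ring of integers are proportional,
so they are self-dual for suitable multiples of $\phi$.
Every multiple of $\nu$ is isometric to $\la 1,-u,r,-ru \ra$ over $E_{\mathfrak P}$,
where $u$ is a nonsquare unit.
Hence $\partial' Y$ is the class of $M_P \otimes \la 1,-u \ra$, which is \eqref{eq:kernel}.
Now (1) follows from \eqref{eq:boundary}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:witt}}

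By Lemma \ref{lem:parity} (1), it suffices to find an element of $\CR(G) \cap \CW'$
with the same image under $\varepsilon$ as $[M]$.
This image is nonzero exactly at $P_0$.
Since $G$ is admissible, $n$ is good, or $n = 29$, or $G = Z$ has odd prime power order.

\emph{Case 1: $K$ is not real.}
Some place $v$ of $K^+$ dividing $n$ does not split in $K$.
If $n$ is good, this holds by definition, since $K/K^+$ is unramified at the finite places
prime to $n$.
Otherwise $n$ is a prime power, and $K$ is totally ramified.
The prime of $K^+$ below $P_0$ is inert.
By class field theory, there is $\delta \in K^+$ which fails to be a local norm from $K$
exactly at this prime and at $v$.
Then $\delta$ is totally positive, and among the primes $P = \bar P$ of $\CO$
the valuation $v_P(\delta)$ is odd only for $P = P_0$.
Apply Lemma \ref{lem:parity} (2).

\emph{Case 2: $K$ is real and $n$ is good.}
By class field theory, the quotient of $\Cl^+(K)$ by the primes dividing $n$ has odd order.
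So an odd power of $P_0$ is $\delta\CO$ with $\delta$ totally positive.
Apply Lemma \ref{lem:parity} (2).

\emph{Case 3: $K$ is real and $n = 29$.}
Here $G = \Z_{29} \rtimes \Z_d$ with $d = 2$ or $4$.
We claim that for every prime $P$ of $K$ above $59$, some form on $M_P$ is realizable.
For $d = 2$, Theorem \ref{thm:59} proves this for one prime.
The automorphisms of $\Dih_{58}$ permute these primes transitively, so it holds for all of them.
For $d = 4$, the module $M_P$ is induced from one of these modules for $\Dih_{58}$.
This proves the claim.

By Lemma \ref{lem:class}, there is a totally positive $\delta$ such that
$\delta\CO$ is the product of $P_0$ and primes above $59$.
Take the class given by Lemma \ref{lem:parity} (2), and add a realizable form on $M_P$
for each of these factors above $59$.
The sum has the required image under $\varepsilon$.

In each case $[M] \in \CR(G)$, which is a contradiction. \qed

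\medskip

Theorem \ref{thm:witt}, Lemma \ref{lem:closure}, and Proposition \ref{prop:gauging}
together give our main result.

\begin{theorem}\label{thm:main}
Let $\CD$ be a gauging of a pointed modular category $\CC(A)$ by a finite group $G$,
and let $\Gamma$ be the image of $G$ in $O(A)$.
If $\Gamma$ is admissible, then $\CD \cong \Rep(V)$ for a positive strongly rational
vertex operator algebra $V$.
This holds in particular if every element of $\Gamma$ has order at most $38$,
or if $\Gamma$ is a $p$-group.
\end{theorem}

\section{Examples}\label{sec:examples}

Theorem \ref{thm:main} applies to every action of a Mathieu group,
of $\mathrm{Sym}_m$ for $m \le 10$, or of the Weyl group of $E_8$
on any pointed modular category.
We give two further applications.

\subsection{Categories beyond lattice orbifolds}

Let $p \equiv \pm 1 \pmod{29}$ be a prime, and let $P$ be a prime above $p$ in the field $F$ of
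Section \ref{sec:29}.
Then $M_P \cong \F_p^2$, and $q(x) = x\bar x/p$ makes it a metric $\Dih_{58}$-module $A_p$.
We have $H^3(\Dih_{58},A_p) = 0$ since the orders are coprime.
We also have $H^4(\Dih_{58},\C^\times) = 0$ since the Sylow subgroups are cyclic.
So $\CC(A_p)$ has a gauging by $\Dih_{58}$.
By the Chebotarev density theorem, $P$ is nontrivial in $\Cl^+(F)$ for a proportion $7/8$
of these primes $p$.
Theorems \ref{thm:nonlattice} and \ref{thm:main} now imply the following.

\begin{corollary}\label{cor:family}
For every prime $p \equiv \pm 1 \pmod{29}$, all gaugings of $\CC(A_p)$ by $\Dih_{58}$
are realizable. They have dimension $(58p)^2$.
For a set of such primes of relative density $7/8$, which contains $59$,
none of them is the module category of an extension of a lattice orbifold.
\end{corollary}

\subsection{Categories of small dimension}

Let $\CD$ be weakly group-theoretical, and let $\CI$ be the module category of $L(1/2,0)$.
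Then $\CD$ or $\CD \boxtimes \CI$ is a gauging of a pointed category.
Indeed, by (5) of Section \ref{subsec:gauging}, we may assume that the core is
$\CC(A) \boxtimes \CI'$ with $\CI'$ an Ising category.
The product of the two Ising fermions generates the only nontrivial Tannakian subcategory of
the adjoint subcategory of $\CC(A) \boxtimes \CI' \boxtimes \CI$.
This subcategory is thus stable under the gauge group, and its condensation is pointed.
The assertion follows from (4) of Section \ref{subsec:gauging}.

The category $\CI^{\rev}$ is realized by the affine vertex operator algebra of
$\mathfrak{so}_{15}$ at level $1$.
Hence $\CD$ is realizable if $\CD \boxtimes \CI$ is.

\begin{corollary}\label{cor:small}
A modular category $\CD$ is realizable in each of the following cases.

\textup{(1)} $\dim \CD$ is a prime power.

\textup{(2)} $\CD$ is weakly group-theoretical and $\dim \CD < 15000$.

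\textup{(3)} $\dim \CD$ is an integer less than $1800$.
\end{corollary}

\begin{proof}
In cases (1) and (3), $\CD$ is weakly group-theoretical by \cite{ENO2} and \cite{Na1},
respectively.
Write $\CD$ or $\CD \boxtimes \CI$ as a gauging of $\CC(A)$ by $G$,
using the second only when the core has an Ising factor.
In case (1), $G$ is a $p$-group.
In the other cases, $|G|^2|A| < 60000$.
Suppose an element of $G$ induces an automorphism of $A$ of order at least $39$.
Then $|G| \ge 39$, and $|A| \ge 40$ since the order of an automorphism of a nontrivial
finite group is less than the order of the group \cite{Ho}.
This gives $|G|^2|A| \ge 60840$, a contradiction.
So Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:39}
The integer $39$ is not good, because the primes above $3$ and $13$ split in
$\Q(\zeta_{39})$ over its maximal real subfield.
We do not know an analogue of Theorem \ref{thm:59} for this order.
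By Proposition \ref{prop:gauging} and the above reduction,
the reconstruction conjecture for all weakly group-theoretical categories would follow from
the equality $\CR(G) = \CW(G)$ for all $2$-hyperelementary groups $G$.
\end{remark}

\end{document}
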